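\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\def\eps{\varepsilon}
\def\E{\mathbb{E}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\M{\mathcal{M}}
\def\var{\mathsf{var}}
\allowdisplaybreaks

\begin{document}
\title{Optimal Filters for Information Extraction\\ Under Privacy Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rate-privacy function $g_\eps(X;Y)$ is the largest amount of information about observable data $Y$ that can be displayed while at most $\eps$ nats are leaked about private data $X$. Random erasure of $Y$ gives the lower bound $\eps H(Y)/I(X;Y)$. Asoodeh, Diaz, Alajaji and Linder found a necessary condition for this bound to be tight, and showed that it is sufficient for binary-input symmetric channels. Here tightness is characterized for all distributions on finite alphabets. For binary $Y$ their condition is sufficient without any symmetry. For larger alphabets the bound is tight only if $X$ is itself an erased version of $Y$. The proof gives the slope of $g_\eps(X;Y)$ at $\eps=I(X;Y)$ for every joint distribution. The entire function is then determined in two cases: binary $Y$ with an arbitrary joint distribution, and uniform $Y$ on any finite alphabet with a channel $P_{X|Y}$ that is invariant under input permutations. Tightness of the erasure bound is also characterized when privacy is measured by maximal correlation.
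\end{abstract}
\begin{IEEEkeywords}
Data privacy, rate-privacy function, privacy funnel, erasure channel, Le Cam divergence, maximal correlation.
\end{IEEEkeywords}

\section{Introduction}

A person who shares a measurement with a service provider usually discloses something else along with it. A meter reading indicates whether a house is occupied, and a purchase may indicate an illness. A simple remedy is to withhold the measurement at random. This remedy ignores how the measurement depends on the sensitive attribute, so it is natural to ask when it is nevertheless the best one, and what should replace it otherwise.

The information-theoretic study of such tradeoffs goes back to Yamamoto \cite{Yamamoto}. Let $X$ be the private data and $Y$ the observable data. A \emph{privacy filter} $P_{Z|Y}$ produces displayed data $Z$, so that $X-Y-Z$ is a Markov chain. The \emph{rate-privacy function}
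\begin{equation}\label{eq:def}
g_\eps(X;Y):=\max_{P_{Z|Y}:\,I(X;Z)\le\eps}I(Y;Z)
\end{equation}
studied by Asoodeh et al.\ \cite{ADAL} is the dual form of the privacy funnel of Makhdoumi et al.\ \cite{Funnel}. For $0\le\eps\le I(X;Y)$ it satisfies \cite{Calmon,ADAL}
\begin{equation}\label{eq:bounds}
\eps\frac{H(Y)}{I(X;Y)}\le g_\eps(X;Y)\le H(Y|X)+\eps,
\end{equation}
where the left side is the utility of an erasure filter. The main result on this lower bound, \cite[Theorem 3]{ADAL}, states that if it is attained for all such $\eps$, then
\begin{equation}\label{eq:cond}
\frac{-\log P_Y(y)}{D(P_{X|Y}(\cdot|y)\|P_X)}\quad\text{does not depend on }y.
\end{equation}
When $P_{X|Y}$ is binary-input symmetric-output (BISO), a converse is proved in \cite[Theorem 4]{ADAL}, and the function is evaluated for uniform $Y$ in \cite[Corollary 6]{ADAL}. The latter case is also related to the extremes of information combining of Sutskover et al.\ \cite{SSZ}.

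Several other cases have been solved since. Using the envelope method of Witsenhausen and Wyner \cite{WW}, Hsu et al.\ \cite{Hsu} found the whole curve when $P_{X|Y}$ is a binary symmetric channel (BSC) with arbitrary input, a result called Mr.\ Gerber's lemma. Asoodeh and Calmon \cite{AC} noted that the curve is linear when $P_{X|Y}$ is an erasure channel, and expressed the initial slope as an optimization over the simplex. Rassouli and G\"und\"uz \cite{RG} reduced $g_0(X;Y)$ to a linear program and bounded the initial slope. For nonbinary input-symmetric channels with uniform input, Dikshtein and Shamai \cite{DS} described an initial linear piece of the curve, again through an optimization over the simplex. More recently, Coban et al.\ \cite{CST} characterized when the \emph{upper} bound in \eqref{eq:bounds} is attained at $\eps=0$ and showed that deciding this is NP-complete. Bruno and Vaccaro \cite{BV} proved that computing the privacy funnel is NP-hard. One should therefore not expect a simple formula for the whole curve in general, and we do not give one. We show that tightness of the \emph{lower} bound, in contrast, can be decided by inspection.

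\subsection{Main Contributions}
\begin{itemize}
\item We find all $P_{XY}$ that attain the lower bound in \eqref{eq:bounds} (Theorem~\ref{thm:main}). For $|\Y|=2$, condition \eqref{eq:cond} is necessary and sufficient. For $|\Y|\ge3$, the bound is attained if and only if $P_{X|Y}$ is an erasure channel, up to splitting of output symbols. For maximal correlation the corresponding bound is attained if and only if $Y$ is a uniform bit (Theorem~\ref{thm:hat}).
\item We extend the BISO upper bound of \cite[Lemma 11]{ADAL} to all channels, and show that its slope is always exact at $\eps=I(X;Y)$ (Theorem~\ref{thm:tangent}). For positive channels we find the interval on which it equals $g_\eps(X;Y)$ (Corollary~\ref{cor:lp}).
\item We determine $g_\eps(X;Y)$ and an optimal filter for every joint distribution with binary $Y$ (Theorem~\ref{thm:binary}). This extends Mr.\ Gerber's lemma from the BSC to all binary-input channels.
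\item We extend the BISO formula to every alphabet size (Theorem~\ref{thm:sym}). For a fully symmetric channel with uniform input, the curve is an explicit broken line, and optimal filters display a random set containing $Y$.
\end{itemize}

\subsection{Organization}
Section~\ref{sec:pre} collects definitions and two standard tools. Section~\ref{sec:min} characterizes the distributions with minimal rate-privacy function. Section~\ref{sec:special} derives the closed forms. Two technical lemmas are proved in the appendices.

\section{The Rate-Privacy Function: Definitions and Properties}\label{sec:pre}

The alphabets $\X$ and $\Y$ are finite, $k:=|\Y|$, $P_Y$ has full support, and $I(X;Y)>0$. Logarithms are natural, $h_b$ is the binary entropy, and $d_b$ is the binary divergence. We use from \cite[Section II]{ADAL} that the maximum in \eqref{eq:def} is attained with a finite alphabet for $Z$, and that $\eps\mapsto g_\eps(X;Y)$ is concave.

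Let $W:=P_{X|Y}$ be the \emph{reverse channel}, with rows $W_y$. For a distribution $q$ on $\Y$, put $qW:=\sum_yq(y)W_y$ and
\[
J(q):=H(qW)-\sum_yq(y)H(W_y).
\]
This is the mutual information across $W$ with input $q$. A filter has posteriors $q_z:=P_{Y|Z}(\cdot|z)$, which average to $P_Y$. Conversely, every convex decomposition $P_Y=\sum_zw_zq_z$ arises from the filter $P_{Z|Y}(z|y)=w_zq_z(y)/P_Y(y)$. By Markovity,
\begin{equation}\label{eq:post}
I(Y;Z)=H(Y)-\E[H(q_Z)],\qquad I(X;Z)=I(X;Y)-\E[J(q_Z)].
\end{equation}
Our converses use the following form of the method of \cite{WW}.

\begin{lemma}\label{lem:dual}
Let $\lambda>0$, and let $\ell$ be an affine function with $J(q)-\lambda H(q)\le\ell(q)$ for all $q$. Then
\[
g_\eps(X;Y)\le H(Y)-\frac{I(X;Y)-\eps-\ell(P_Y)}{\lambda}.
\]
Equality holds if and only if some filter has $I(X;Z)=\eps$ and $J(q_Z)-\lambda H(q_Z)=\ell(q_Z)$ almost surely. Such a filter is optimal.
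\end{lemma}
\begin{proof}
If $I(X;Z)\le\eps$, then \eqref{eq:post} gives
\[
I(X;Y)-\eps\le\E[J(q_Z)]\le\lambda\big(H(Y)-I(Y;Z)\big)+\ell(P_Y).
\]
The two stated conditions are the conditions for equality in these two steps.
\end{proof}

\begin{definition}
A family of distributions on $\X$ is of \emph{erasure type} if, for each $x$, the probabilities it assigns to $x$ are all equal or at most one of them is nonzero. A channel is of erasure type if its rows are.
\end{definition}

An output of such a channel either identifies the input or says nothing about it. The second alternative has a probability $\delta$ that is the same for all inputs, so $J=(1-\delta)H$.

For distributions $P,Q$ on $\X$ and $0<t<1$, let $M_t:=(1-t)P+tQ$ and
\begin{equation}\label{eq:phi}
\phi_{P,Q}(t):=t(1-t)\sum_x\frac{(Q(x)-P(x))^2}{M_t(x)}=1-\sum_x\frac{P(x)Q(x)}{M_t(x)}.
\end{equation}
Terms with $M_t(x)=0$ are omitted. The second expression follows from $t(1-t)(Q-P)^2=(Q-M_t)(M_t-P)$. This is the Le Cam divergence, which also governs strong data processing for binary-input channels \cite{PW}.

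\begin{lemma}\label{lem:phi}
The function $\phi=\phi_{P,Q}$ is constant if $\{P,Q\}$ is of erasure type, and strictly concave otherwise. For fixed $t$ it is convex in $(P,Q)$. Moreover,
\begin{equation}\label{eq:calc}
\frac{d^2}{dt^2}H(M_t)=-\frac{\phi(t)}{t(1-t)},\qquad
D(P\|M_t)=\int_0^t\frac{\phi(s)}{1-s}\,ds,\qquad
D(Q\|M_t)=\int_t^1\frac{\phi(s)}{s}\,ds.
\end{equation}
\end{lemma}
\begin{proof}
The second expression in \eqref{eq:phi} gives $\phi''=-2\sum_xPQ(Q-P)^2/M_t^3$, which proves the first claim. The second follows from convexity of $(a,b)\mapsto a^2/b$. The first identity in \eqref{eq:calc} is direct differentiation. Since $P=M_t-t(Q-P)$, we have
\[
\frac{d}{dt}D(P\|M_t)=-\sum_x\frac{P(Q-P)}{M_t}=\frac{\phi(t)}{1-t}.
\]
Integrating gives the second identity, and exchanging $P$ and $Q$ gives the third.
\end{proof}

\section{Observation Channels for Minimal $g_\eps(X;Y)$}\label{sec:min}

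We first study the curve near $\eps=I(X;Y)$. Its slope there turns out to depend only on pairs of input symbols, and it decides whether the curve is linear.

\subsection{The High-Utility Regime}

Define
\[
\kappa:=\sup\left\{\frac{J(q)}{H(q)}:\ q\text{ has exactly two points in its support}\right\}\in(0,1].
\]

\begin{lemma}\label{lem:pair}
Every distribution $q$ on $\Y$ satisfies $J(q)\le\kappa H(q)$. If equality holds and the support $S$ of $q$ has at least three points, then $\{W_y:y\in S\}$ is of erasure type.
\end{lemma}
\begin{proof}
We use induction on $|S|$. The inequality is clear for $|S|\le2$, so let $|S|\ge3$. Fix $a\in S$, put $t:=q(a)$, and let $r$ be $q$ conditioned on $S\setminus\{a\}$. Take independent $V\sim\mathsf{Bernoulli}(t)$ and $U\sim r$. Feed $W$ with $a$ if $V=1$ and with $U$ if $V=0$, and call the output $\tilde X$. The input has law $q$, so the chain rule gives
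\[
J(q)=I(V;\tilde X)+(1-t)J(r),\qquad H(q)=h_b(t)+(1-t)H(r).
\]
Given $U=b$, the input has the two-point law $(t,1-t)$ on $\{a,b\}$. Using the independence of $V$ and $U$, we get
\[
I(V;\tilde X)+I(V;U|\tilde X)=I(V;\tilde X|U)\le\kappa h_b(t).
\]
With the induction hypothesis for $r$, this yields
\[
J(q)\le\kappa H(q)-I(V;U|\tilde X),
\]
and the inequality follows.

Suppose equality holds. Then $I(V;U|\tilde X)=0$ for every choice of $a$. If $W_a(x)>0$, the event $\{\tilde X=x,U=b\}$ has positive probability for each $b\in S\setminus\{a\}$, and
\[
\Pr(V=1|\tilde X=x,U=b)=\frac{tW_a(x)}{tW_a(x)+(1-t)W_b(x)}
\]
cannot depend on $b$. Thus $b\mapsto W_b(x)$ is constant on $S\setminus\{a\}$. If also $W_{a'}(x)>0$ for some $a'\in S\setminus\{a\}$, the same map is constant on $S\setminus\{a'\}$. These two sets intersect because $|S|\ge3$, so the map is constant on $S$.
\end{proof}

\begin{remark}
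Ordentlich and Polyanskiy \cite{OP} showed that the strong data processing constant of a channel is determined by its binary-input subchannels. Lemma~\ref{lem:pair} is an analogue for the ratio $J/H$. For uniform $q$, the inequality is closely related to the entropy inequality for the complete graph of Bristiel and Caputo \cite{BC}. We need it for arbitrary $q$, together with its equality case.
\end{remark}

\begin{theorem}\label{thm:tangent}
For every $P_{XY}$ and $0\le\eps\le I(X;Y)$,
\begin{equation}\label{eq:tangent}
g_\eps(X;Y)\le H(Y)-\frac{I(X;Y)-\eps}{\kappa},
\end{equation}
and
\[
\lim_{\eps\uparrow I(X;Y)}\frac{H(Y)-g_\eps(X;Y)}{I(X;Y)-\eps}=\frac1\kappa.
\]
\end{theorem}
\begin{proof}
The bound follows from Lemmas~\ref{lem:dual} and \ref{lem:pair} with $\ell=0$. It shows that the lower limit is at least $1/\kappa$.

Now let $q$ be a two-point distribution with $J(q)>0$, and let $0<w\le\min_yP_Y(y)$. Then $P_Y-wq$ is a nonnegative combination of point masses. The corresponding filter has $I(X;Z)=I(X;Y)-wJ(q)$ and $I(Y;Z)=H(Y)-wH(q)$. Hence the upper limit is at most $H(q)/J(q)$. Taking the infimum over $q$ completes the proof.
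\end{proof}

The maximization over each pair of symbols is a unimodal problem. To state this, consider two rows $W_0,W_1$ and identify a distribution on $\{0,1\}$ with the mass $t$ it gives to $1$. With $M_t=(1-t)W_0+tW_1$, define for $0<t<1$
\[
A(t):=\frac{D(W_0\|M_t)}{-\log(1-t)},\qquad B(t):=\frac{D(W_1\|M_t)}{-\log t}.
\]

\begin{lemma}\label{lem:cross}
Suppose $\{W_0,W_1\}$ is not of erasure type.
\begin{itemize}
\item[(a)] There is a unique $\tau\in[0,1]$ such that $A<B$ on $(0,\tau)$ and $A>B$ on $(\tau,1)$. If $0<\tau<1$, then $A(\tau)=B(\tau)$.
\item[(b)] The ratio $J/h_b$ is strictly increasing on $(0,\tau)$ and strictly decreasing on $(\tau,1)$.
\item[(c)] If $t\in(0,1)$ and $t\le\tau$, then $D(M_s\|M_t)\ge A(t)\,d_b(s\|t)$ for all $s\in[0,1]$, with equality at $s=0$ and $s=t$.
\end{itemize}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:cross}.
\end{proof}

\begin{corollary}\label{cor:lp}
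Suppose all entries of $W$ are positive. The set $\M$ of two-point distributions with $J(q)=\kappa H(q)$ is nonempty and has at most $\binom k2$ elements. Equality holds in \eqref{eq:tangent} if and only if $I(X;Y)-\eps\le L$, where
\[
L:=\max\Big\{\sum_{q\in\M}w_qJ(q):\ w_q\ge0,\ \sum_{q\in\M}w_qq(y)\le P_Y(y)\ \text{for all }y\Big\}>0.
\]
\end{corollary}
\begin{proof}
A family of two or more positive rows is of erasure type only if the rows coincide, and then $J=0$ on the corresponding inputs. For two distinct rows, $J(t)$ has bounded derivative and vanishes at $0$ and $1$, so $J/h_b\to0$ at both endpoints. By Lemma~\ref{lem:cross}(b), this ratio has exactly one maximizer. This proves the claim about $\M$.

By Lemma~\ref{lem:pair}, the only other solutions of $J=\kappa H$ are the point masses. By Lemma~\ref{lem:dual}, equality in \eqref{eq:tangent} therefore holds exactly when some feasible weights give $\sum_qw_qJ(q)=I(X;Y)-\eps$. Feasible weights can be scaled down, so the attainable values form the interval $[0,L]$. Small positive weights are feasible, so $L>0$.
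\end{proof}

\subsection{Conditions for Minimal $g_\eps(X;Y)$}

We can now prove the main result. It requires no symmetry and no assumption on $g_0(X;Y)$.

\begin{theorem}\label{thm:main}
The following statements are equivalent:
\begin{itemize}
\item[(i)] $g_\eps(X;Y)=\eps H(Y)/I(X;Y)$ for some $\eps\in(0,I(X;Y))$.
\item[(ii)] $g_\eps(X;Y)=\eps H(Y)/I(X;Y)$ for all $\eps\in[0,I(X;Y)]$.
\item[(iii)] $I(X;Y)=\kappa H(Y)$.
\item[(iv)] $P_{X|Y}$ is of erasure type, or $|\Y|=2$ and \eqref{eq:cond} holds.
\end{itemize}
\end{theorem}
\begin{proof}
\emph{(i)$\Leftrightarrow$(ii).} The function $g_\eps(X;Y)-\eps H(Y)/I(X;Y)$ is concave and nonnegative on $[0,I(X;Y)]$. If it vanishes at an interior point, it vanishes identically. The other direction is trivial.

\emph{(ii)$\Leftrightarrow$(iii).} Under (ii), the limit in Theorem~\ref{thm:tangent} equals $H(Y)/I(X;Y)$, which gives (iii). Under (iii), the upper bound \eqref{eq:tangent} coincides with the lower bound in \eqref{eq:bounds}.

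\emph{(iii)$\Leftrightarrow$(iv).} If $W$ is of erasure type, then $J/H$ is constant and both statements hold. Assume it is not. For $k\ge3$, (iv) fails, and so does (iii) by Lemma~\ref{lem:pair} with $q=P_Y$. For $k=2$, put $p:=P_Y(1)$. Statement (iii) says that $p$ maximizes $J/h_b$. By Lemma~\ref{lem:cross} this is equivalent to $p=\tau$, that is, to $A(p)=B(p)$. This equation is \eqref{eq:cond}.
\end{proof}

In particular, a binary-input channel that is not of erasure type has at most one input distribution for which the erasure filter is optimal, namely $\mathsf{Bernoulli}(\tau)$.

\begin{example}
For a BISO channel not of erasure type, $A(t)=B(1-t)$. Hence $\tau=1/2$, and $\kappa$ is the capacity in bits. Theorems~\ref{thm:tangent} and \ref{thm:main} then give back \cite[Lemma 11 and Corollary 6]{ADAL}. For the Z-channel $W_0=(1,0)$, $W_1=(1-a,a)$ with $0<a<1$, the function $\phi(t)=a(1-t)/(1-at)$ is strictly decreasing. By \eqref{eq:calc}, $A>\phi>B$ everywhere, so erasure is suboptimal for every input distribution.
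\end{example}

\subsection{Maximal Correlation as Privacy Measure}

Let $\hat g_\eps(X;Y)$ be defined as in \eqref{eq:def} with the constraint $\rho_m^2(X;Z)\le\eps$, where $\rho_m$ is maximal correlation. Put $\rho:=\rho_m(X;Y)$. By \cite[Lemma 5 and Corollary 2]{ADAL}, this function is concave in $\eps$ and is at least $\eps H(Y)/\rho^2$ on $[0,\rho^2]$.

\begin{theorem}\label{thm:hat}
For any $0<\eps<\rho^2$, we have $\hat g_\eps(X;Y)=\eps H(Y)/\rho^2$ if and only if $Y$ is uniform on two points.
\end{theorem}
\begin{proof}
The series $\log2-h_b(\frac{1-x}2)=\sum_{j\ge1}\frac{x^{2j}}{2j(2j-1)}$ shows that
\begin{equation}\label{eq:hb}
h_b(t)\ge4t(1-t)\log2,\quad\text{with equality only for }t\in\{0,\tfrac12,1\}.
\end{equation}
Suppose $Y$ is a uniform bit, and let $T:=\Pr(Y=1|Z)$. The centered functions of $Y$ form a one-dimensional space, so
\[
\rho_m^2(X;Z)=\rho^2\rho_m^2(Y;Z)=\rho^2\,\E[(1-2T)^2].
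\]
By \eqref{eq:hb}, $I(Y;Z)\le\E[(1-2T)^2]\log2$. Thus the lower bound is tight.

Suppose next that $Y$ is not a uniform bit. Let $Y'$ be a copy of $Y$ independent of $(X,Y)$, and display the set $Z=\{Y,Y'\}$. The posterior of $Y$ is uniform on $Z$, so for every $f$,
\[
\E[\var(f(Y)|Z)]=\tfrac14\E[(f(Y)-f(Y'))^2]=\tfrac12\var(f(Y)).
\]
Hence $\rho_m^2(Y;Z)=1/2$. Since $\rho_m(X;Z)\le\rho\,\rho_m(Y;Z)$ by \cite[Lemma 4]{ADAL}, we get $\rho_m^2(X;Z)\le\rho^2/2$. Also $H(Y|Z)=\Gamma(P_Y)\log2$, where $\Gamma(q):=1-\sum_yq(y)^2$.

We now use the inequality $H(q)\ge2\Gamma(q)\log2$ (cf.\ \cite{HT}), which is strict unless $q$ is a point mass or uniform on two points. For two-point $q$ this is \eqref{eq:hb}. For larger supports it follows by induction, since in the notation of the proof of Lemma~\ref{lem:pair},
\[
H(q)=h_b(t)+(1-t)H(r),\qquad \Gamma(q)=2t(1-t)+(1-t)^2\Gamma(r),\qquad\Gamma(r)>0.
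\]
Therefore $\hat g_{\rho^2/2}(X;Y)\ge I(Y;Z)>H(Y)/2$. By concavity, the lower bound is strict throughout $(0,\rho^2)$.
\end{proof}

\section{Special Observation Channels}\label{sec:special}

Having seen that erasure is rarely optimal, we find the optimal filters for two families. Each contains the BISO channels.

\subsection{Binary Observable Data}

Let $\Y=\{0,1\}$ and $p:=P_Y(1)$. Channels of erasure type are covered by Theorem~\ref{thm:main}. For any other channel, exchanging the labels of $\Y$ exchanges the numbers $A(p)$ and $B(p)$. We may thus assume $A(p)\le B(p)$, or equivalently $p\le\tau$.

\begin{theorem}\label{thm:binary}
Under these conventions, the function
\[
\eps(t):=I(X;Y)-\frac pt J(t),\qquad p\le t\le\tau,
\]
is continuous and strictly increasing, with $\eps(p)=0$. The rate-privacy function is given by
\begin{align}
g_{\eps(t)}(X;Y)&=h_b(p)-\frac pt h_b(t), && p\le t\le\tau,\label{eq:arc}\\
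g_\eps(X;Y)&=h_b(p)-\frac{I(X;Y)-\eps}{\kappa}, && \eps(\tau)\le\eps\le I(X;Y).\label{eq:line}
\end{align}
In particular,
\begin{equation}\label{eq:slope}
g_0'(X;Y)=\max_{y\in\{0,1\}}\frac{-\log P_Y(y)}{D(P_{X|Y}(\cdot|y)\|P_X)}.
\end{equation}
\end{theorem}
\begin{proof}
Write $D_y:=D(W_y\|M_t)$. Then $J=(1-t)D_0+tD_1$ and $J'=D_1-D_0$, so
\begin{equation}\label{eq:der}
\frac d{dt}\frac{J(t)}t=-\frac{D_0}{t^2}<0,\qquad\frac d{dt}\frac{h_b(t)}t=\frac{\log(1-t)}{t^2}.
\end{equation}
Together with $J(p)=I(X;Y)$, this proves the claims about $\eps(t)$.

Consider the Z-channel filter with outputs $\{0,\mathrm e\}$ given by
\[
P_{Z|Y}(\mathrm e|1)=1,\qquad P_{Z|Y}(\mathrm e|0)=\frac{p(1-t)}{(1-p)t}.
\]
Its posterior is $t$ with probability $p/t$ and $0$ otherwise. By \eqref{eq:post}, it has leakage $\eps(t)$ and utility equal to the right side of \eqref{eq:arc}. If $t=1$, it reveals $Y$ and is optimal. If $t<1$, then
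\[
D(M_s\|M_t)-A(t)d_b(s\|t)=\ell(s)-\big[J(s)-A(t)h_b(s)\big]
\]
for an affine function $\ell$. By Lemma~\ref{lem:cross}(c), this expression is nonnegative and vanishes at both posteriors. Lemma~\ref{lem:dual} with $\lambda=A(t)>0$ proves \eqref{eq:arc}.

If $\tau=1$, then $\eps(\tau)=I(X;Y)$ and \eqref{eq:line} is trivial. Otherwise $J(\tau)=\kappa h_b(\tau)$ by Lemma~\ref{lem:cross}(b). For $0\le w\le p/\tau$, give the posteriors $\tau$, $1$ and $0$ the weights $w$, $p-w\tau$ and $1-p-w(1-\tau)$. These weights are nonnegative. The resulting filter attains \eqref{eq:tangent}, and its leakage $I(X;Y)-wJ(\tau)$ ranges over $[\eps(\tau),I(X;Y)]$. This proves \eqref{eq:line}.

Finally, if $p<\tau$, then \eqref{eq:der} shows that the slope at $\eps=0$ is $1/A(p)$. If $p=\tau$, the slope is $1/\kappa$, and $\kappa=A(p)$ because $A(p)=B(p)$. Since $A(p)\le B(p)$, we obtain \eqref{eq:slope}.
\end{proof}

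\begin{remark}
For a BSC we have $\tau=1/2$, and \eqref{eq:arc}--\eqref{eq:line} reduce to Mr.\ Gerber's lemma \cite{Hsu}. The right side of \eqref{eq:slope} was obtained as a lower bound in \cite[Lemma 9]{ADAL}. It is thus exact for binary $Y$. Example~\ref{ex:rr} shows that for larger alphabets it can be too small by an arbitrarily large factor.
\end{remark}

\subsection{Observation Channels With Fully Symmetric Reverse}

Let $\Y=[k]:=\{1,\dots,k\}$. We borrow the following term from Gu and Polyanskiy \cite{GP}.

\begin{definition}
The channel $W$ is \emph{fully symmetric} if for every permutation $\pi$ of $\Y$ there is a permutation $\sigma$ of $\X$ with $W_{\pi(y)}(\sigma(x))=W_y(x)$ for all $x,y$.
\end{definition}

The class contains the BISO channels, the $k$-ary symmetric and erasure channels, and any number of independent looks at $Y$ through such channels. Let $u_S$ be the uniform distribution on $S\subseteq[k]$. For a fully symmetric channel, $J$ is invariant under permutations, so $J(u_S)$ depends only on $|S|$. Define
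\[
I_m:=J(u_{[m]})\quad(1\le m\le k),\qquad\lambda_m:=\frac{I_{m+1}-I_m}{\log(1+1/m)}\quad(1\le m<k).
\]
We need two lemmas. The first identifies the posteriors that matter, and the second shows that every support size lies on the optimal curve.

\begin{lemma}\label{lem:flat}
If $W$ is fully symmetric and $\lambda>0$, then
\[
\max_q\,[J(q)-\lambda H(q)]=\max_{1\le m\le k}[I_m-\lambda\log m].
\]
\end{lemma}
\begin{proof}
Choose a maximizer $q$ with smallest support. It suffices to show that $q$ is uniform on its support. Suppose $q(a)>q(b)>0$, and put $c:=q(a)+q(b)$. For $t\in[0,1]$, let $q^t$ agree with $q$ outside $\{a,b\}$, with $q^t(a)=c(1-t)$ and $q^t(b)=ct$. Set
\[
F(t):=J(q^t)-\lambda H(q^t),\qquad\phi:=\phi_{q^0W,\,q^1W}.
\]
Since $H(q^t)-c\,h_b(t)$ is constant, \eqref{eq:calc} gives
\[
F''(t)=\frac{\lambda c-\phi(t)}{t(1-t)}.
\]
By symmetry, $F(t)=F(1-t)$, and hence $\phi(t)=\phi(1-t)$.

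The function $F$ has global maxima at $t_0:=q(b)/c\in(0,1/2)$ and at $1-t_0$. Thus $\phi\ge\lambda c$ at these two points and, by concavity of $\phi$, between them. So $F$ is concave on $[t_0,1-t_0]$. Being maximal at both ends, it is constant there, and $\phi=\lambda c$ on this interval. By Lemma~\ref{lem:phi}, $\phi=\lambda c$ on all of $(0,1)$. Then $F$ is affine and symmetric, hence constant on $[0,1]$. So $q^0$ is a maximizer with smaller support, a contradiction.
\end{proof}

\begin{lemma}\label{lem:mono}
If $W$ is fully symmetric, then $\lambda_1\ge\lambda_2\ge\dots\ge\lambda_{k-1}>0$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:mono}.
\end{proof}

Thus $0=I_1<I_2<\dots<I_k$. Also $I(X;Y)\le I_k$, because $J$ is concave and permutation invariant.

\begin{theorem}\label{thm:sym}
Let $P_{X|Y}$ be fully symmetric, let $P_Y$ be arbitrary, and let $0\le\eps\le I(X;Y)$. Write
\[
I(X;Y)-\eps=(1-\theta)I_m+\theta I_{m+1},\qquad1\le m<k,\quad0\le\theta\le1.
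\]
Then
\begin{equation}\label{eq:sym}
g_\eps(X;Y)\le H(Y)-(1-\theta)\log m-\theta\log(m+1),
\end{equation}
with equality whenever
\begin{equation}\label{eq:pmax}
\max_yP_Y(y)\le\frac{1-\theta}m+\frac\theta{m+1}.
\end{equation}
In particular, if $Y$ is uniform, the graph of $\eps\mapsto g_\eps(X;Y)$ on $[0,I(X;Y)]$ is the broken line through the points
\[
\Big(I_k-I_m,\ \log\frac km\Big),\qquad m=k,k-1,\dots,1.
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:mono}, the sequence $j\mapsto I_j-\lambda_m\log j$ is maximal at $j=m$ and $j=m+1$. Lemma~\ref{lem:flat} then gives
\[
J(q)-\lambda_mH(q)\le I_m-\lambda_m\log m\qquad\text{for all }q.
\]
Applying Lemma~\ref{lem:dual} with this constant as $\ell$ yields \eqref{eq:sym}.

Let $v:=(1-\theta)u_{[m]}+\theta u_{[m+1]}$. Its first $m$ entries equal the right side of \eqref{eq:pmax}, and its first $m+1$ entries sum to one. Under \eqref{eq:pmax}, $v$ therefore majorizes $P_Y$. A vector majorized by $v$ is a convex combination of permutations of $v$ \cite[Chapter 2]{MOA}. Hence $P_Y$ is a mixture of distributions $u_S$, with total weight $1-\theta$ on sets of size $m$ and $\theta$ on sets of size $m+1$. By \eqref{eq:post}, the corresponding filter has leakage $\eps$ and attains \eqref{eq:sym}.

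For uniform $Y$, condition \eqref{eq:pmax} always holds and $I(X;Y)=I_k$, which gives the last claim.
\end{proof}

For uniform $Y$, the $m$th point is achieved by displaying a uniformly random set of size $m$ that contains $Y$. This is the noiseless form of the subset selection mechanism used in local differential privacy \cite{YB}. The erasure filter time-shares between $m=1$ and $m=k$ only, and these are all the available sizes precisely when $k=2$.

\begin{example}\label{ex:rr}
Let $X$ be uniform on $[k]$ and let $P_{Y|X}(y|x)=\alpha1_{\{y=x\}}+(1-\alpha)/k$ with $0<\alpha<1$. Then $Y$ is uniform, the reverse channel has the same form, and $g_\eps(X;Y)$ is the broken line through
\[
\left(d_b\Big(\alpha+(1-\alpha)\frac mk\,\Big\|\,\frac mk\Big),\ \log\frac km\right),\qquad m=k,\dots,1.
\]
Condition \eqref{eq:cond} holds by symmetry, yet Theorem~\ref{thm:main} shows that erasure is strictly suboptimal for every $k\ge3$. As $k\to\infty$,
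\[
g_0'(X;Y)=\frac1{\lambda_{k-1}}\to\frac1{\alpha+(1-\alpha)\log(1-\alpha)},\qquad\frac{H(Y)}{I(X;Y)}\to\frac1\alpha.
\]
Here $H(Y)/I(X;Y)$ is both the slope of the erasure filter and the bound of \cite[Lemma 9]{ADAL}. The quotient of the two limits behaves like $2/\alpha$ as $\alpha\to0$.
\end{example}

\section{Conclusions}

We determined all finite joint distributions for which random erasure is an optimal privacy filter. Under mutual information, these are the reverse channels of erasure type and the distributions with binary $Y$ that satisfy \eqref{eq:cond}. Under maximal correlation, they are the distributions in which $Y$ is a uniform bit. We also found the terminal slope of the rate-privacy function in general, and the whole function for binary $Y$ and for fully symmetric reverse channels with uniform input. For such channels with $k\ge3$ and nonuniform input, Theorem~\ref{thm:sym} gives only an upper bound where \eqref{eq:pmax} fails, and the exact value there remains open.

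\appendices
\section{Proof of Lemma~\ref{lem:cross}}\label{app:cross}

Let $\phi:=\phi_{W_0,W_1}$, $L_0:=-\log(1-t)$ and $L_1:=-\log t$. By \eqref{eq:calc}, $A(t)$ is the average of $\phi$ over $(0,t)$ with weight $ds/(1-s)$, and $B(t)$ is its average over $(t,1)$ with weight $ds/s$. Since $\phi$ is strictly concave, either $\phi(s)<\phi(t)$ for all $s<t$, or $\phi(s)<\phi(t)$ for all $s>t$. Therefore
\begin{equation}\label{eq:min}
\phi(t)>\min\{A(t),B(t)\},\qquad0<t<1.
\end{equation}

(a) Differentiation gives
\[
A'=\frac{\phi-A}{(1-t)L_0},\qquad B'=\frac{B-\phi}{tL_1}.
\]
By \eqref{eq:min}, $A'>0>B'$ wherever $A=B$. So $A-B$ has at most one zero, and at that zero it changes sign from negative to positive. Let $\tau$ be this zero. If there is none, take $\tau=1$ when $A<B$ and $\tau=0$ when $A>B$.

(b) We have
\[
J=(1-t)AL_0+tBL_1,\quad J'=BL_1-AL_0,\quad h_b=(1-t)L_0+tL_1,\quad h_b'=L_1-L_0.
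\]
Hence $J'h_b-Jh_b'=L_0L_1(B-A)$, and the claim follows from (a).

(c) Fix $t$, and let $G(s):=D(M_s\|M_t)-A(t)d_b(s\|t)$. This function is continuous on $[0,1]$ and satisfies
\[
G(0)=G(t)=G'(t)=0,\qquad G(1)=L_1\,(B(t)-A(t))\ge0,\qquad G''(s)=\frac{\phi(s)-A(t)}{s(1-s)}.
\]
By concavity of $\phi$, the set $\{s\in(0,1):\phi(s)>A(t)\}$ is an interval $(a,b)$. It contains $t$ by \eqref{eq:min}, because $A(t)\le B(t)$. On $[a,b]$, $G$ is convex with $G(t)=G'(t)=0$, so it is nonnegative. On each of $[0,a]$ and $[b,1]$, $G$ is concave with nonnegative endpoint values, so it is nonnegative there too. \hfill$\square$

\section{Proof of Lemma~\ref{lem:mono}}\label{app:mono}

Fix $1\le m<k$ and put $n:=m+1$. By full symmetry, the function $\phi_m:=\phi_{u_SW,\,W_y}$ is the same for all $S$ with $|S|=m$ and all $y\notin S$.

The distribution $u_{[n]}$ is the average of the $u_S$ over the $m$-subsets $S$ of $[n]$. Applying \eqref{eq:post} to this decomposition shows that $I_n-I_m$ is the average of the divergences $D(u_SW\|u_{[n]}W)$, which are all equal by symmetry. Since $u_{[n]}W=(1-\frac1n)u_{[m]}W+\frac1nW_n$, \eqref{eq:calc} gives
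\begin{equation}\label{eq:avg}
\lambda_m=\frac{D(u_{[m]}W\|u_{[n]}W)}{\log(1+1/m)}
=\frac{\int_0^{1/n}\phi_m(s)\frac{ds}{1-s}}{\int_0^{1/n}\frac{ds}{1-s}}.
\end{equation}
If $\lambda_m=0$, then $u_SW=u_{[n]}W$ for every $m$-subset $S$ of $[n]$, so $W_1=\dots=W_n$. By symmetry all rows then coincide, contrary to $I(X;Y)>0$. Thus $\lambda_m>0$.

We next show that $\phi_m$ is nondecreasing on $(0,1/n]$. By concavity it suffices to prove $\phi_m'(1/n)\ge0$. Let $M:=u_{[n]}W$. For $y\in[n]$ and $M(x)>0$, put $r_y(x):=W_y(x)/(nM(x))$, so that $\sum_yr_y(x)=1$. Take
\[
Q=W_y=nMr_y,\qquad P=u_{[n]\setminus\{y\}}W=\frac nmM(1-r_y).
\]
Differentiating the second expression in \eqref{eq:phi} gives
\[
\phi_m'(1/n)=\sum_x\frac{PQ(Q-P)}{M^2}=\frac{n^3}{m^2}\sum_xM\,r_y(1-r_y)(nr_y-1).
\]
The left side does not depend on $y$, so we may average over $y\in[n]$. Since $nr_y-1=\sum_{y'}(r_y-r_{y'})$, we have for every $x$
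\[
\sum_yr_y(1-r_y)(nr_y-1)=\sum_{y<y'}(r_y-r_{y'})^2(1-r_y-r_{y'})\ge0.
\]
Hence $\phi_m'(1/n)\ge0$.

Finally, let $m+2\le k$. The pair $(u_{[n]}W,W_{n+1})$ is the average of the pairs $(u_SW,W_{n+1})$ over the $m$-subsets $S$ of $[n]$. The convexity in Lemma~\ref{lem:phi} gives $\phi_{m+1}\le\phi_m$. By \eqref{eq:avg}, $\lambda_{m+1}$ is therefore at most the weighted average of $\phi_m$ over $(0,\frac1{n+1})$. Because $\phi_m$ is nondecreasing on $(0,\frac1n]$, this is at most its weighted average over $(0,\frac1n)$, which is $\lambda_m$. \hfill$\square$

\end{document}
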